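\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sym}{{\rm sym}}
\newenvironment{pf}{\par\noindent\textbf{Proof.} }{$\qquad\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Complete integrability and Vlasov moments for geodesics on generalized Jacobi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
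\maketitle

\begin{abstract}
The Bloch-Iserles system $\dot X=[X^2,N]$ is known to describe geodesics on a generalized Jacobi group determined by the antisymmetric matrix $N$. We prove that this geodesic flow is Liouville integrable for every $N$, and that the Bloch-Iserles system is Liouville integrable on every coadjoint orbit, including the singular ones. No condition is placed on the corank or the eigenvalues of $N$. On some orbits the spectral invariants of the Lax matrix $X+\lambda N$ are too few, and we supply the missing integrals from Gram determinants of its polynomial kernel. We also show that in every corank the generalized Jacobi group is a subgroup of an ordinary quantomorphism group, and the Bloch-Iserles system is an exact moment closure of a Vlasov equation. The phase space has dimension $\operatorname{rank}N+2$, which is the least possible in corank two or more.
\end{abstract}

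\tableofcontents

\section{Introduction}

Gay-Balmaz and Tronci \cite{GBTr} showed that the Bloch-Iserles (BI) system is a geodesic flow on a Lie group for every choice of the antisymmetric matrix that defines it. Two further properties of the system, its integrability and its origin in Vlasov kinetic theory, were established under restrictions on this matrix. This paper removes both restrictions. We begin by recalling the system, its group and the earlier results.

\subsection{The Bloch-Iserles system and its group}

Let $N$ be a real antisymmetric $n\times n$ matrix of rank $2k\geq2$ and corank $d=n-2k$. Write $\R^n=V\oplus W$ with $V=\im N$ and $W=\ker N$, and let $\bar N=N|_V$. The space $\Sym(n)$ of real symmetric matrices is a Lie algebra with bracket $[Y,Y']_N=YNY'-Y'NY$, and we identify it with its dual by the trace pairing. The BI system \cite{BlIs}
\begin{equation}\label{BI}
\dot X=[X^2,N]
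\end{equation}
is the left Lie-Poisson system with Hamiltonian $h(X)=\frac12\Tr X^2$.

Give $V$ the symplectic form $\Omega(u,u')=-u^T\bar N^{-1}u'$. The \emph{generalized Jacobi group} $\Jac(V;W)$ is the set $\operatorname{Sp}(V,\Omega)\times L(W,V)\times\Sym(W)$ with the product
\begin{equation}\label{product}
(g,\mathcal A,\mathcal B)(g',\mathcal A',\mathcal B')=\Big(gg',\ \mathcal A+g\mathcal A',\ \mathcal B+\mathcal B'+\tfrac12\Omega(\mathcal A\,\cdot,g\mathcal A'\,\cdot)^{\sym}\Big).
\end{equation}
For $d=1$ it is the ordinary Jacobi group $\Jac(V)$. By \cite{GBTr}, the map
\begin{equation}\label{iso}
\begin{bmatrix}S&A^T\\A&2B\end{bmatrix}\mapsto(\bar NS,\bar NA^T,B)
\end{equation}
is an isomorphism from $(\Sym(n),[\,,]_N)$ onto the Lie algebra of $\Jac(V;W)$. Hence \eqref{BI} is the reduced geodesic flow of the left invariant metric defined by $h$.

The coadjoint orbit $\Orb$ through $X$ has tangent vectors
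\[
v_Y=XYN-NYX,\qquad Y\in\Sym(n).
\]
The matrices $NY$ form the Lie algebra of the connected group
\[
\mathcal J=\left\{\begin{bmatrix}g_0&C\\0&I\end{bmatrix}\ \Big|\ g_0\bar Ng_0^T=\bar N,\ C\in L(W,V)\right\},
\]
so that $\Orb=\{gXg^T\mid g\in\mathcal J\}$. The vector $v_Y$ is generated by $g=\exp(-sNY)$. Every $g\in\mathcal J$ satisfies $gNg^T=N$, $\det g=1$ and $g^T|_W=\mathrm{id}$. The Hamiltonian vector field of a function $F$ on $\Orb$ is the symmetric matrix $\xi_F$ determined by
\begin{equation}\label{hamvf}
\de F(v_Y)=-\Tr(Y\xi_F)\quad\text{for all } Y\in\Sym(n).
\end{equation}

We call $F$ \emph{regular} if $F(gXg^T)$ is a polynomial in the entries of $g\in\mathcal J$. Regular functions are real analytic on $\Orb$, and they include the restrictions of polynomials. A Hamiltonian on a $2m$-dimensional symplectic manifold is \emph{Liouville integrable} if it has $m$ first integrals in involution whose differentials are independent on a dense open set.

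\subsection{Earlier results on integrability}

Bloch and Iserles \cite{BlIs} found that \eqref{BI} preserves the spectrum of $X+\lambda N$. For $N$ with simple spectrum, which forces $d\leq1$, Bloch, Br\^inz\u{a}nescu, Iserles, Marsden and Ratiu \cite{BBIMR} proved Liouville integrability on generic coadjoint orbits. Li and Tomei \cite{LiTo} treated $N$ with simple spectrum on the leaves of a second, constant Poisson structure. Algebraic integrability is studied in \cite{BrRa}.

The spectral invariants are argument shifts in the sense of Mishchenko and Fomenko \cite{MiFo}, and Bolsinov \cite{Bo} gave a general criterion for such a family to be complete on a given orbit. For a reductive Lie algebra, a generic shift is complete on every orbit; see Panyushev and Yakimova \cite{PaYa}. This rests on the computation of the index of centralizers, carried out for the classical algebras in \cite{Ya}. These results cover Proposition \ref{complete} below when $d=0$, where the Lie algebra is $\mathfrak{sp}(2k)$. For $d\geq1$ the Lie algebra is not reductive. Remark \ref{toofew} shows that the spectral invariants can then be incomplete for every choice of the shift.

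\subsection{Earlier results on Vlasov moments}

For $d\leq1$, Holm and Tronci \cite{HoTr} obtained \eqref{BI} from the statistical moments of a geodesic Vlasov equation on $\R^{2k}$. In \cite{GBTr} this closure is explained by the inclusion of $\Jac(V)$ into the group of quantomorphisms (strict contact transformations) of $\R^{2k+1}$. For $d\geq2$, the same paper examines the phase space $\R^{2k}$ and a variant with a vector valued two-form. It concludes that no larger Vlasov dynamics contains the BI system.

\subsection{Summary of main results}

For every $N$ we prove the following.
\begin{itemize}
\item The BI system is Liouville integrable on \emph{every} coadjoint orbit, with regular integrals. They are polynomial whenever $X+\lambda N$ has corank at most one for some $\lambda$ (Theorem \ref{main}).
\item The geodesic flow on $T^*\!\Jac(V;W)$ is Liouville integrable, with analytic integrals that are polynomial in the momenta (Theorem \ref{geodesic}).
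\item The group $\Jac(V;W)$ is a subgroup of the quantomorphism group of $\R^{2k+3}$, and every BI solution is a moment of a Vlasov solution on $\R^{2k+2}$ (Theorem \ref{vlasov}). For $d\geq2$ no smaller connected phase space is possible (Proposition \ref{sharp}).
\end{itemize}
Thus the obstruction met in \cite{GBTr} does hold on $\R^{2k}$, and one more degree of freedom removes it, however large $d$ is.

\section{Integrability on every coadjoint orbit}

In this section we first replace $h$ by
\[
h_G(X)=\tfrac12\Tr\big((G^{-1}X)^2\big),
\]
where $G$ is an auxiliary positive definite matrix. We construct commuting integrals of $h_G$, prove that they are complete for a suitable $G$, and then let $G$ tend to the identity. Three elementary lemmas are proved in the Appendix.

\subsection{Spectral invariants and Gram determinants}

Fix $X$ and its orbit $\Orb$. For a matrix function of $\lambda$, write $P^*(\lambda)=P(-\lambda)^T$. The pencil
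\[
M(\lambda)=X+\lambda N
\]
satisfies $M^*=M$. Let $r\geq0$ be the dimension of its kernel over $\R(\lambda)$.

This kernel has a \emph{minimal basis} \cite{Fo}. This is a basis of real polynomial vectors $\psi_1,\dots,\psi_r$, of degrees $\nu_1\leq\dots\leq\nu_r$, with three properties. The values $\psi_i(\lambda)$ are independent for each $\lambda\in\CC$. The leading coefficients are independent. Every polynomial kernel vector of degree at most $\nu$ equals $\sum q_i\psi_i$ for polynomials $q_i$ with $\deg q_i\leq\nu-\nu_i$. In particular,
\begin{equation}\label{triang}
M\psi=0,\quad\deg\psi<\nu_i\quad\Longrightarrow\quad\psi\in\sum_{l<i}\R[\lambda]\,\psi_l .
\end{equation}
The leading coefficients lie in $W$.

At the point $gXg^T$ the pencil is $gMg^T$. It has the minimal basis $g^{-T}\psi_i$, with the same degrees and the same leading coefficients. By \eqref{triang}, two minimal bases of one pencil that share these data differ by a unitriangular matrix. Put
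\[
\Psi_j=(\psi_1,\dots,\psi_j),\qquad\Gamma_j=\Psi_j^*G\Psi_j,\qquad f_j(\lambda)=\det\Gamma_j(\lambda),\qquad 1\leq j\leq r.
\]
It follows that the coefficients of the \emph{Gram determinants} $f_j$ are well defined regular functions on $\Orb$.

Let $\mathcal F_G$ be the algebra generated by the coefficients, in $\lambda$ and $\mu$, of
\begin{equation}\label{family}
\det(X+\lambda N-\mu G),\qquad f_1(\lambda),\ \dots,\ f_r(\lambda).
\end{equation}
These generators depend polynomially on $G$, and $h_G\in\mathcal F_G$.

\begin{remark}[Normalization of $G$]\label{normal}\normalfont
If $G=LL^T$, the substitution
\[
(X,N,Y,\psi_i)\mapsto(L^{-1}XL^{-T},\,L^{-1}NL^{-T},\,L^TYL,\,L^T\psi_i)
\]
is an isomorphism of Lie-Poisson spaces taking $\mathcal F_G$ to $\mathcal F_I$. Since $N$ is arbitrary, we may assume $G=I$ in any argument that involves a single $G$.
\end{remark}

\subsection{The integrals are in involution}

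Let $G=I$. Since $f_j(0)>0$, we can define rational projectors $\Pi_j=\Psi_j\Gamma_j^{-1}\Psi_j^*$. They satisfy
\[
\Pi_j^*=\Pi_j,\qquad M\Pi_j=\Pi_jM=0,\qquad\Pi_i\Pi_j=\Pi_{\min(i,j)}.
\]
We set $\Pi_0=0$ and $f_0=1$. Let $\delta$ denote the derivative along $g=\exp(-sNY)$ at $s=0$, and put $\alpha=YN$ and $\beta=NY$. Then
\[
\delta M=v_Y=M\alpha-\beta M,\qquad\delta\Psi_j=-\alpha\Psi_j,\qquad\delta\Psi_j^*=\Psi_j^*\beta .
\]
Consequently,
\begin{gather}
\delta\,\tfrac1m\Tr M^m=\Tr\big(M^m(\alpha-\beta)\big),\qquad
\delta\log|f_j|=-\Tr\big(\Pi_j(\alpha-\beta)\big),\label{var}\\
\delta\Pi_j=-(I-\Pi_j)\alpha\Pi_j+\Pi_j\beta(I-\Pi_j).\label{varPi}
\end{gather}
For any matrix $c$ we have $\Tr(c(\alpha-\beta))=-\Tr(Y[c,N])$. Hence, by \eqref{hamvf}, for real $\lambda$ with $f_j(\lambda)\neq0$ the functions $\frac1m\Tr M(\lambda)^m$ and $\log|f_j(\lambda)|$ have the Hamiltonian vector fields
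\begin{equation}\label{fields}
[M(\lambda)^m,N]^{\sym}\qquad\text{and}\qquad[I-\Pi_j(\lambda),N]^{\sym}.
\end{equation}
These span the same subspace of $T_X\Orb$ as the Hamiltonian vector fields of $\mathcal F_I$.

\begin{proposition}\label{involution}
For every positive definite $G$, the algebra $\mathcal F_G$ is Poisson commutative.
\end{proposition}
\begin{pf}
Take $G=I$. Let $c$ be $M^m$ or $I-\Pi_j$, and let $\xi=[c(\lambda_0),N]^{\sym}$ be the corresponding field \eqref{fields}. We have $c(\lambda_0)^T=c(-\lambda_0)$, and $c(\pm\lambda_0)$ commutes with $M(\pm\lambda_0)$. Therefore
\[
\xi=[U(\lambda),M(\lambda)],\qquad U(\lambda)=\frac12\left(\frac{c(\lambda_0)}{\lambda-\lambda_0}+\frac{c(-\lambda_0)}{\lambda+\lambda_0}\right),\qquad U^*=-U.
\]
So $\xi$ annihilates the spectral invariants of $M$, and these commute with all of $\mathcal F_I$.

It remains to take $c=I-\Pi_j$ and to show that $\xi$ annihilates $f_i$ for $i\leq j$. Write $\xi=v_Y$ and let $l\leq j$. Since $c(\pm\lambda_0)\psi_l(\pm\lambda_0)=0$, the vector $U\psi_l$ is a polynomial of degree less than $\nu_l$. The same is true of $\delta\psi_l=-YN\psi_l$, because the leading coefficient of $\psi_l$ lies in $W$. Moreover $M\delta\psi_l=-\xi\psi_l=MU\psi_l$. By \eqref{triang},
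\[
\delta\Psi_i=U\Psi_i+\Psi_iT
\]
with $T$ strictly triangular. Since $U^*=-U$, this gives $\delta\Gamma_i=T^*\Gamma_i+\Gamma_iT$, and so $\delta f_i=0$.
\end{pf}

The use of a chain of principal minors is borrowed from the Gelfand-Tsetlin system \cite{GuSt}. Here it is applied to the Gram matrix of the kernel of $M$.

\subsection{Choice of the auxiliary matrix}

In this subsection and the next we assume that
\begin{equation}\label{nocommon}
\ker X\cap\ker N=0.
\end{equation}
Then $\ker M(\lambda)\cap\ker M(-\lambda)=0$ for complex $\lambda\neq0$. This has the following consequence.
\begin{itemize}
\item[$(*)$] For $\lambda\neq0$, every bilinear form on $\ker M(-\lambda)\times\ker M(\lambda)$ is the restriction of a complex symmetric matrix $G$.
\end{itemize}

Let $\Lambda$ be the finite set consisting of $0$, $\infty$ and all $\lambda\in\CC$ with $\dim\ker M(\lambda)>r$. Near a finite point $\lambda_0$, put $t=\lambda-\lambda_0$ and $\hat M=M$. Near $\infty$, put $t=1/\lambda$ and $\hat M=tM=N+tX$. We denote by $\mathcal R$ and $\mathcal K$ the holomorphic and the meromorphic germs at $t=0$. A square matrix is \emph{cyclic} if all its eigenspaces are one dimensional.

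\begin{lemma}\label{generic}
There is a positive definite $G$ with the following properties.
\begin{itemize}
\item[\rm(G1)] $\dim\ker(M(\lambda)-\mu G)\leq1$ for all $\lambda\in\CC$ and all complex $\mu\neq0$.
\item[\rm(G2)] No $f_j$ vanishes at a finite point of $\Lambda$, and no two of the $f_j$ have a common zero.
\item[\rm(G3)] At each point of $\Lambda$, the matrix $G^{-1}\hat M$ is conjugate under $GL_n(\mathcal R)$ to
\[
\diag(t^{m_1}C_1,\dots,t^{m_q}C_q,0_r),\qquad0\leq m_1<\dots<m_q,
\]
where each $C_p$ is holomorphic and $C_p(0)$ is invertible and cyclic.
\end{itemize}
\end{lemma}
\begin{pf}
Positive definite matrices are Zariski dense among complex symmetric matrices. It therefore suffices to show that each property holds for all positive definite $G$ outside a proper algebraic subset.

(G1) The triples formed by $\lambda$, by $\mu\neq0$ and by a two-plane in $\CC^n$ make up a variety of dimension $2n-2$. For each triple, the set of symmetric $G$ for which $M(\lambda)-\mu G$ kills the plane is empty or is an affine subspace of codimension $2n-1$. The union of these sets has positive codimension.

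(G2) Positivity gives $f_j(0)>0$. For $\lambda\neq0$, the linear map $G\mapsto\Gamma_r(\lambda)$ is onto $\Mat_r(\CC)$ by $(*)$. Distinct leading principal minors are coprime polynomials. Thus $f_j(\lambda)=0$ has codimension one in $G$, and $f_i(\lambda)=f_j(\lambda)=0$ has codimension two for $i\neq j$. The first condition is to be avoided for finitely many $\lambda$ and the second for a one-parameter family.

(G3) The Smith normal form gives $P,Q\in GL_n(\mathcal R)$, independent of $G$, such that
\[
P\hat MQ=D=\diag(t^{m_1}I,\dots,t^{m_q}I,0_r).
\]
Then $G^{-1}\hat M$ is conjugate to $CD$, where $C=(PGQ)^{-1}$. By Lemma \ref{block}, we need the block pivots of $C(0)$ to be invertible and cyclic. Invertibility of the pivots, and simplicity of the spectrum of any given pivot, are Zariski open conditions on $G$.

Suppose first that $\lambda_0\neq0,\infty$. Then $M(\lambda_0)\neq0$, so $m_1=0$. Let $\Xi$ be the submatrix of $C(0)^{-1}=P(0)GQ(0)$ obtained by deleting the first block row and column. It represents the restriction of $G$ to $\ker M(-\lambda_0)\times\ker M(\lambda_0)$, so it is arbitrary by $(*)$. If $G$ and $\Xi$ are invertible, the first pivot of $C(0)$ is invertible and its Schur complement is $\Xi^{-1}$. The other pivots are thus the pivots of $\Xi^{-1}$. They are invertible with simple spectrum for generic $\Xi$, as a diagonal $\Xi$ shows. The first pivot is cyclic by (G1), since its eigenspaces are those of $G^{-1}M(\lambda_0)$ for the nonzero eigenvalues.

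Now let $\lambda_0$ be $0$ or $\infty$, so that $\hat M(-t)^T=\pm\hat M(t)$. The first nonzero Taylor coefficient of $\hat M$ is symmetric or antisymmetric, so it is nondegenerate on a complement of its kernel. Splitting off the corresponding block and repeating, we find $Q\in GL_n(\mathcal R)$ with
\[
Q(-t)^T\hat M(t)Q(t)=\diag(t^{m_1}J_1,\dots,t^{m_q}J_q,0_r),
\]
where each $J_p(0)$ is invertible and is symmetric or antisymmetric. Take $P=\diag(J_1^{-1},\dots,J_q^{-1},I)\,Q(-t)^T$, and choose $G$ so that $Q(0)^TGQ(0)=\diag(G_1,\dots,G_q,I)$. The pivots are then $G_p^{-1}J_p(0)$. They have simple spectrum if $G_p$ is a generic diagonal matrix in an orthonormal or a symplectic basis for $J_p(0)$.
\end{pf}

\subsection{Completeness}

The next proposition is the main step. Its proof writes a vector tangent to a level set in Lax form and studies the poles of the Lax generator. Related local analyses for matrix polynomials appear in \cite{Iz}.

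\begin{proposition}\label{complete}
Assume \eqref{nocommon} and let $G$ be as in Lemma \ref{generic}. Then the Hamiltonian vector fields of $\mathcal F_G$ span a Lagrangian subspace of $T_X\Orb$.
\end{proposition}
\begin{pf}
The substitution of Remark \ref{normal} preserves (G1)--(G3), so we take $G=I$. The span is isotropic by Proposition \ref{involution}. Its symplectic orthogonal consists of the vectors $v=v_Y$ that annihilate $\mathcal F_I$. We must show that such a $v$ lies in the span.

At a point $\lambda_0\in\CC\cup\{\infty\}$, let $\mathcal C$ be the $\mathcal K$-span of $I$, the powers of $M$ and the $\Pi_j$. It is a commutative algebra.

\medskip\noindent\emph{Step 1. There is a rational matrix $U(\lambda)$ such that}
\begin{equation}\label{U}
[U,M]=v,\qquad[U,\Pi_j]=\delta\Pi_j\quad(1\leq j\leq r).
\end{equation}
This is a linear system over $\CC(\lambda)$, so it suffices to solve it at infinitely many values of $\lambda$. Let $\lambda\notin\Lambda$ be purely imaginary. Then $M$ is Hermitian and the $\Pi_j$ are orthogonal projectors. Choose a basis in which $M=\diag(\mu_1,\dots,\mu_n)$ and $\Pi_j$ projects on the first $j$ coordinates. We have $\mu_1=\dots=\mu_r=0$, and the other $\mu_i$ are nonzero and distinct by (G1). The matrices $M^m$ and $\Pi_j$ therefore span all diagonal matrices, and \eqref{var} gives $\alpha_{ii}=\beta_{ii}$ for all $i$. Hence $v_{il}=\mu_i\alpha_{il}-\beta_{il}\mu_l$ vanishes whenever $\mu_i=\mu_l$. Set $U_{ii}=0$ and
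\[
U_{il}=\begin{cases}
v_{il}/(\mu_l-\mu_i)&\text{if }\mu_i\neq\mu_l,\\
-\alpha_{il}&\text{if }l<i\leq r,\\
-\beta_{il}&\text{if }i<l\leq r.
\end{cases}
\]
Then $[U,M]=v$. The first line gives $U_{il}=-\alpha_{il}$ for $l\leq r<i$ and $U_{il}=-\beta_{il}$ for $i\leq r<l$. Comparison with \eqref{varPi} now gives the second equation in \eqref{U}.

\medskip\noindent\emph{Step 2. At a point $\lambda_0\notin\Lambda$ we have $U\in\Mat_n(\mathcal R)+\mathcal C$.}

The matrix $K_j=f_j\Pi_j=\Psi_j\adj(\Gamma_j)\Psi_j^*$ is polynomial in $\lambda$, and so is $\delta K_j$. Since $\delta f_j=0$, we have $[U,K_j]=\delta K_j$. For any constants $c_j$, the matrix $E=M+\sum c_jK_j\in\mathcal C$ and the commutator $[U,E]$ are thus holomorphic. By Lemma \ref{cyclic}, it suffices to make $E(\lambda_0)$ cyclic.

The projectors $\Pi_i(\lambda_0)$ with $f_i(\lambda_0)\neq0$ split $\CC^n$ into subspaces invariant under $E(\lambda_0)$. The corresponding $c_i$ shift $E(\lambda_0)$ by independent scalars on all these subspaces except the last, so they can be used to separate the spectra. It is therefore enough to make $E(\lambda_0)$ cyclic on each subspace. By (G2) there are three cases.
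\begin{itemize}
\item No $f_j$ vanishes at $\lambda_0$. The subspaces are lines and $\im(I-\Pi_r)$. On the latter, $M(\lambda_0)$ is invertible, and hence cyclic by (G1).
\item Only $f_r$ vanishes. Take $c_r=0$. The subspaces are lines and $\im(I-\Pi_{r-1})$. On the latter, $M(\lambda_0)$ has a one dimensional kernel, so it is again cyclic by (G1).
\item Only $f_j$ vanishes, with $j<r$. Take $c_j=1$. The one new subspace is the plane $\im(\Pi_{j+1}-\Pi_{j-1})$, on which $M=0$. Since $f_{j-1}(\lambda_0)\neq0$, the matrix $\Gamma_j(\lambda_0)$ has corank one, so $K_j(\lambda_0)$ has rank one. It vanishes on the other subspaces, because $K_j\Pi_{j-1}=f_j\Pi_{j-1}$ and $K_j\Pi_{j+1}=K_j$. It is thus not scalar on the plane, and hence cyclic there.
\end{itemize}

\medskip\noindent\emph{Step 3. At a point $\lambda_0\in\Lambda$ we have $U\in\Mat_n(\mathcal R)+\mathcal C$.}

Write all matrices in the frame of (G3), and give the zero block the index $q+1$. The matrices $\alpha$ and $\beta$ are holomorphic in this frame, and
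\begin{equation}\label{local}
[U,\hat M]=\hat M\alpha-\beta\hat M.
\end{equation}
The eigenvalues of different blocks of $\hat M$ have different orders in $t$, so their characteristic polynomials are coprime over $\mathcal K$. Hence the block projectors, and the matrices $C_p$ extended by zero, belong to $\mathcal C$.

For $p<p'$ put $Z=t^{m_{p'}-m_p}C_{p'}$, or $Z=0$ if $p'=q+1$. Equation \eqref{local} gives
\[
U_{pp'}Z-C_pU_{pp'}=C_p\alpha_{pp'}-\beta_{pp'}Z,\qquad
U_{p'p}C_p-ZU_{p'p}=Z\alpha_{p'p}-\beta_{p'p}C_p .
\]
Since $Z(0)=0$, the operators on the left are invertible at $t=0$. So the off-diagonal blocks of $U$ are holomorphic.

For $p\leq q$ we get $[U_{pp},C_p]=C_p\alpha_{pp}-\beta_{pp}C_p$. By Lemma \ref{cyclic}, $U_{pp}$ is holomorphic modulo $\mathcal C$.

The $\Pi_j$ are holomorphic at $\lambda_0$. For finite $\lambda_0$ this is (G2), and at $\infty$ it holds because the leading coefficients of the $\psi_i$ are real and independent. They are supported in the zero block, and we may choose its holomorphic frame so that they are coordinate projectors. By \eqref{varPi} and \eqref{U}, each off-diagonal entry of $U_{q+1,q+1}$ equals the corresponding entry of $-\alpha$ or $-\beta$. Its diagonal part lies in $\mathcal C$.

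We have shown that $U=U'+c$ with $U'$ holomorphic and $c\in\mathcal C$. The same equations show that a block of $U'$ can be taken to be $O(t)$ whenever the corresponding blocks of $\alpha$ and $\beta$ are $O(t)$.

\medskip\noindent\emph{Step 4. At $\lambda_0=\infty$ we can take $U'=O(t)$.}

Here $m_1=0$, and in the frame at $t=0$ we have $N=\hat M(0)=\diag(C_1(0),0)$. The blocks of $\alpha=YN$ and $\beta=NY$ with $p,p'\geq2$ therefore vanish at $t=0$, and by Step 3 so do those of $U'$. Next, $[U',\hat M]=tv$ gives $[U'(0),N]=0$. Thus the remaining off-diagonal blocks of $U'(0)$ vanish, and $U'_{11}(0)$ is a polynomial in the cyclic matrix $C_1(0)$. Subtracting the same polynomial in $C_1$ from $U'_{11}$ gives $U'(0)=0$.

\medskip\noindent\emph{Step 5. Conclusion.}

Return to the constant frame. Let $\mathcal D\subset\Mat_n(\CC)$ be the span of the real matrices $[M(\lambda)^m,N]$ and $[\Pi_j(\lambda),N]$, for real $\lambda$ away from the poles. Let $\ell$ be a linear form that vanishes on $\mathcal D$. By analytic continuation, $\ell([c,N])=0$ for all $c\in\mathcal C$, at every $\lambda_0$.

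By Steps 2 and 3, the rational function $\rho(\lambda)=\ell([U(\lambda),N])$ has no finite poles. At infinity we have $\lambda[U',N]=v-[U',X]$, so Step 4 gives
\[
\rho(\lambda)=\ell(v)\,\lambda^{-1}+O(\lambda^{-2}).
\]
Hence $\rho=0$ and $\ell(v)=0$. This proves that $v\in\mathcal D$. Taking real and symmetric parts expresses $v$ as a combination of the fields \eqref{fields}.
\end{pf}

\begin{remark}[The spectral invariants alone are too few]\label{toofew}\normalfont
Let $k=d$ and $X=\left[\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right]$, where the $k$ columns of $A$ span a Lagrangian subspace of $V$. The vectors $(\bar N^{-1}Aw,-\lambda w)$ with $w\in W$ span the kernel of $M$, so $r=k$ and all $\nu_i=1$. Along the orbit, $A$ is replaced by an arbitrary Lagrangian frame $A'$, and the upper left block becomes $A'C^T+CA'^T$. Each of these two blocks contributes $2k^2-k(k-1)/2$ parameters, so
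\[
\tfrac12\dim\Orb=k(3k+1)/2.
\]
On this orbit $\det(M-\mu G)=\mu^kP(\lambda,\mu)$. The polynomial $P$ has degree $2k$, is even in $\lambda$, and has a top degree part independent of $X$. For any $G$ it thus gives at most $k(k+1)$ integrals, which is $k(k-1)/2$ too few. Each $f_j$ is even of degree $2j$ with a constant leading coefficient. So $f_1,\dots,f_{k-1}$ supply exactly $k(k-1)/2$ further coefficients.
\end{remark}

\subsection{Return to the Bloch-Iserles metric}

The matrix $G=I$ need not satisfy Lemma \ref{generic}. We reach it by a limit, an idea used by Vinberg \cite{Vi} for argument shift algebras.

\begin{theorem}\label{main}
For every antisymmetric $N$, the Bloch-Iserles system is Liouville integrable on every coadjoint orbit $\Orb$ of $\Jac(V;W)$, with regular integrals.

If $X\in\Orb$ and $X+\lambda N$ has corank at most one for some $\lambda$, the integrals can be taken to be polynomials. This is the case for all orbits when $d\leq1$. For any $d$, it is the case for all orbits on which the central block $X_{WW}$ is invertible.
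\end{theorem}
\begin{pf}
The space $\ker X\cap\ker N$ is fixed pointwise by $g^T$ for all $g\in\mathcal J$, so every point of $\Orb$ vanishes on it. Restricting $X$ and $N$ to its orthogonal complement changes neither the symplectic manifold $\Orb$ nor $h$, and it does not increase $r$. We may thus assume \eqref{nocommon}.

Choose $G$ by Lemma \ref{generic} and put $G_\epsilon=I+\epsilon(G-I)$. This matrix is positive definite for $0\leq\epsilon\leq1$. Let $m=\frac12\dim\Orb$. By Proposition \ref{complete}, among the generators \eqref{family} of $\mathcal F_{G_\epsilon}$ there are $F_1(\epsilon),\dots,F_m(\epsilon)$ whose differentials at $X$ are independent when $\epsilon=1$. They are polynomial in $\epsilon$.

Lemma \ref{limit} yields functions $\tilde F_i(\epsilon)$ that are polynomial in $\epsilon$, lie in $\mathcal F_{G_\epsilon}$ for $0<\epsilon\leq1$, and are independent on a dense open set at $\epsilon=0$. By Proposition \ref{involution}, for $0<\epsilon\leq1$ they commute with each other and with $h_{G_\epsilon}$. Letting $\epsilon\to0$ shows that the $\tilde F_i(0)$ are the required integrals of $h$.

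If $r=0$, all generators are polynomials on $\Orb$, and Lemma \ref{limit} preserves this class. If $r=1$, then $\adj M=\varphi\,\psi_1\psi_1^*$ for a nonzero polynomial $\varphi(\lambda)$. Since $\adj(gMg^T)=g^{-T}(\adj M)g^{-1}$, the polynomial $\varphi$ is the same at all points of $\Orb$. Division by $\varphi$ in the identity $\varphi f_1=\Tr(G\adj M)$ shows that the coefficients of $f_1$ are polynomials on $\Orb$ as well.

Finally, we always have $r\leq d$, and the coefficient of $\lambda^{2k}$ in $\det M$ is $\det\bar N\det X_{WW}$. This gives the last two assertions.
\end{pf}

\subsection{The unreduced geodesic flow}

We now lift the integrals to the cotangent bundle, by the standard use of the left and right momentum maps.

\begin{theorem}\label{geodesic}
For every antisymmetric $N$, the geodesic flow of the Bloch-Iserles metric on $T^*\!\Jac(V;W)$ is Liouville integrable. The integrals are real analytic and polynomial in the momenta.
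\end{theorem}
\begin{pf}
Let $\kappa=k+d(d+1)/2$, and take $X_0=\diag(S_0,I)$, where $\bar N^{-1}S_0$ has simple spectrum. At $X_0$, the equation $v_Y=0$ says that $Y_{VW}=0$ and that $\bar NY_{VV}$ commutes with the regular semisimple element $S_0\bar N^{-1}$ of $\mathfrak{sp}(V)$. So the stabilizer of $X_0$ has dimension $\kappa$. The entries of $X_{WW}$ and the coefficients of
\[
\det M=\det X_{WW}\,\det\big(X_{VV}-X_{VW}X_{WW}^{-1}X_{VW}^T+\lambda\bar N\big)
\]
are Casimir functions, and $\kappa$ of them are independent at $X_0$.

Here $r=0$. By Proposition \ref{complete}, for a suitable $G$ the entries of $X_{WW}$ and the coefficients of $\det(M-\mu G)$ include
\[
m=\kappa+\tfrac12\dim\Orb=\tfrac12\big(\dim\Sym(n)+\kappa\big)
\]
polynomials on $\Sym(n)$ that are independent at $X_0$. Repeat the limit argument of Theorem \ref{main} with polynomials on $\Sym(n)$. We obtain independent polynomials $F_1,\dots,F_m$ that commute with each other and with $h$.

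In the left trivialization of the cotangent bundle, put $\mathbf J_1(\gamma,X)=X$ and $\mathbf J_2(\gamma,X)=\operatorname{Ad}^*_{\gamma^{-1}}X$. These maps are Poisson and anti-Poisson respectively, and their components commute. The functions $F_i\circ\mathbf J_1$ and $F_i\circ\mathbf J_2$ therefore commute with each other and with the geodesic Hamiltonian $h\circ\mathbf J_1$.

At $(e,X)$ we have $\mathbf J_1^*Y=\mathbf J_2^*Y'$ if and only if $Y=Y'$ lies in the stabilizer of $X$. For generic $X$ this stabilizer has dimension at most $\kappa$, and the $\de F_i$ are independent. The differentials of the $2m$ integrals then span a space of dimension at least $2m-\kappa=\dim\Jac(V;W)$. The group is connected, so analyticity extends this to a dense open set.
\end{pf}

\section{Vlasov moments in every corank}

This section extends the kinetic interpretation of \cite{HoTr,GBTr} to all $d\geq1$. The idea is to place a curve in $W$ and to treat its parameter as one more position coordinate. Choose rationally independent numbers $\omega_1,\dots,\omega_d$ and set
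\[
w(y)=(\cos\omega_1y,\dots,\cos\omega_dy)\in W\simeq\R^d.
\]
By Kronecker's theorem this curve is dense in $[-1,1]^d$. The phase space is $V\times\R^2\simeq\R^{2k+2}$, with points $z=(x,y,\eta)$ and symplectic form $\Omega+\de y\wedge\de\eta$. Put
\[
\zeta(z)=(x,w(y))\in\R^n,\qquad Q_Y(z)=\tfrac12\,\zeta^TY\zeta .
\]
We have $\{\zeta_i,\zeta_j\}=N_{ij}$. As for the quadratic functions on the Poisson space $(\R^n,N)$ considered in \cite{BBIMR}, it follows that
\begin{equation}\label{hom}
\{Q_Y,Q_{Y'}\}=Q_{[Y,Y']_N}.
\end{equation}
The density of the curve makes the map $Y\mapsto Q_Y$ injective.

\subsection{The subgroup inclusion}

The quantomorphisms of $V\times\R^2\times\R$ are the diffeomorphisms that preserve
\[
\theta=\tfrac12\Omega(x,\de x)-\eta\,\de y-\de s .
\]
Given $\gamma=(g,\mathcal A,\mathcal B)\in\Jac(V;W)$, put $u(y)=\mathcal Aw(y)$ and $a(y)=\mathcal B(w(y),w(y))$. With primes denoting derivatives in $y$, define
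\[
\Phi_\gamma(x,y,\eta,s)=\Big(gx+u,\ \ y,\ \ \eta+\Omega\big(gx+\tfrac12u,u'\big)-a',\ \ s+a+\tfrac12\Omega(u,gx)\Big).
\]

\begin{lemma}\label{inclusion}
The map $\gamma\mapsto\Phi_\gamma$ is an injective homomorphism into the quantomorphism group. Under the isomorphism \eqref{iso}, the generator associated to $Y$ has Hamiltonian $Q_Y$.
\end{lemma}
\begin{pf}
Substitution gives
\[
\Phi_\gamma^*\theta-\theta=\Big(\tfrac12\Omega(gx+u,u')-\Omega\big(gx+\tfrac12u,u'\big)-\tfrac12\Omega(u',gx)\Big)\de y=0 .
\]
By \eqref{product}, for each $y$ the map $\gamma\mapsto(g,u(y),a(y))$ is a homomorphism into $\Jac(V)$. The $(x,s)$ components of $\Phi_\gamma$ are given by the usual action of $\Jac(V)$ on $V\times\R$. So $\Phi_{\gamma_1}\Phi_{\gamma_2}$ and $\Phi_{\gamma_1\gamma_2}$ have the same $(x,y,s)$ components. Both preserve $\theta$, so their $\eta$ components agree too.

If $\Phi_\gamma$ is the identity, then $g=I$, $u\equiv0$ and $a\equiv0$. The density of the curve then gives $\mathcal A=0$ and $\mathcal B=0$.

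The Hamiltonian of a generator is minus its contraction with $\theta$. For $(\bar NS,\bar NA^T,B)$ it equals
\[
\tfrac12\Omega(\bar NSx,x)+\Omega(\bar NA^Tw,x)+w^TBw=\tfrac12x^TSx+w^TAx+w^TBw,
\]
which is $Q_Y$.
\end{pf}

\subsection{The moment closure}

For a smooth compactly supported density $f$ on $\R^{2k+2}$, the dual of $Y\mapsto Q_Y$ is the moment
\[
X(f)=\frac12\int\zeta\zeta^Tf\,\de z .
\]
By \eqref{hom} it is a Poisson map for the right Lie-Poisson brackets. The quadratic Hamiltonian $h(X(f))$ has functional derivative $Q_{X(f)}$. It generates the geodesic Vlasov equation
\begin{equation}\label{Vlasov}
\frac{\partial f}{\partial t}+\Big\{f,\int\mathcal G(\cdot,z')f(z')\,\de z'\Big\}=0,\qquad
\mathcal G(z,z')=\tfrac14\big(\zeta(z)\cdot\zeta(z')\big)^2 .
\end{equation}
The reversal of time in the next statement accounts for the passage from the right bracket to the left one.

\begin{theorem}\label{vlasov}
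For every corank $d\geq1$, the group $\Jac(V;W)$ is a subgroup of the quantomorphism group of $\R^{2k+3}$, and $X(f)$ is dual to the associated inclusion of Lie algebras. If $f(t)$ solves \eqref{Vlasov}, then $X(f(-t))$ solves the Bloch-Iserles system. Every Bloch-Iserles solution arises in this way, and every positive definite solution arises from a nonnegative $f$.
\end{theorem}
\begin{pf}
The first assertion is Lemma \ref{inclusion}. Along \eqref{Vlasov}, with $X=X(f)$, we have
\[
\frac{\de}{\de t}\Tr(XY)=\int f\,\{Q_Y,Q_X\}\,\de z=\Tr\big(X[Y,X]_N\big)=\Tr\big(Y[N,X^2]\big).
\]
So $\dot X=[N,X^2]$, which is \eqref{BI} with time reversed.

Conversely, let $X(t)$ solve $\dot X=[N,X^2]$, and suppose that $X(0)=X(f_0)$. The solution is global because $h$ is conserved. The flow of $Q_{X(t)}$ is also global: $y$ is constant, $x$ obeys an affine equation, and $\eta$ is found by quadrature. Let $f(t)$ be the transport of $f_0$ by this flow. Since $\dot\zeta=NX\zeta$, both $X(f(t))$ and $X(t)$ solve the linear equation $\dot Z=NXZ-ZXN$. They have the same initial value, so they coincide and $f$ solves \eqref{Vlasov}.

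It remains to find $f_0$. The linear map $f\mapsto X(f)$ is onto, because $Y\mapsto Q_Y$ is injective. The moments of nonnegative densities form a convex cone whose closure contains every $\zeta(z)\zeta(z)^T$. By density and scaling, this closure contains all positive semidefinite matrices. A convex set contains the interior of its closure, so the cone contains all positive definite matrices.
\end{pf}

\subsection{The dimension of the phase space is optimal}

A Poisson moment map from densities onto $\Sym(n)$ is dual to an embedding of $(\Sym(n),[\,,]_N)$ into the Poisson algebra of the phase space. The following statement bounds the dimension in which this can occur.

\begin{proposition}\label{sharp}
Let $d\geq2$ and let $\mathcal P$ be a connected symplectic manifold of dimension at most $2k$. Then no Lie algebra homomorphism $\iota:(\Sym(n),[\,,]_N)\to C^\infty(\mathcal P)$ is injective.
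\end{proposition}
\begin{pf}
Let $w\in W$, and let $e_1,\dots,e_{2k}$ be an orthonormal basis of $V$. The functions $c=\iota(ww^T)$ and $l_i=\iota(e_iw^T+we_i^T)$ satisfy
\[
\{l_i,l_j\}=2\bar N_{ij}\,c,\qquad\{l_i,c\}=0 .
\]
Wherever $c\neq0$, the Hamiltonian vector fields of the $l_i$ are independent. They then span the tangent space, and so $\de c=0$ there. Hence $\de(c^2)=0$ everywhere and $c$ is constant. The matrices $ww^T$ span a space of dimension $d(d+1)/2>1$, and $\iota$ maps this space into the constants.
\end{pf}

\section{Conclusions and open questions}

For every antisymmetric matrix $N$, the Bloch-Iserles geodesic flow is Liouville integrable, both on the cotangent bundle of the generalized Jacobi group and on each coadjoint orbit. It is also a moment closure of an ordinary Vlasov equation, with at most one more degree of freedom than in corank one.

Several questions remain. The integrals for $G=I$ come from the finite procedure of Lemma \ref{limit} and may depend on the orbit. We do not have a closed formula for them. When $X+\lambda N$ has corank at least two for all $\lambda$, we do not know whether the regular integrals can always be replaced by polynomials. One may also ask whether the Gram determinants have commuting quantum analogues in the corresponding representations of $\Jac(V;W)$.

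\appendix
\section{Appendix}

\subsection{Block diagonalization}

The first lemma is a form of the perturbation argument of Lidskii \cite{Li}. The \emph{pivots} of a block matrix are its first diagonal block, followed by the pivots of the Schur complement of that block.

\begin{lemma}\label{block}
Let $C\in\Mat_n(\mathcal R)$ and $D=\diag(t^{m_1}I,\dots,t^{m_q}I,0_r)$, with $0\leq m_1<\dots<m_q$. Suppose that the first $q$ pivots of $C(0)$ are invertible. Then $CD$ is conjugate under $GL_n(\mathcal R)$ to $\diag(t^{m_1}C_1,\dots,t^{m_q}C_q,0_r)$, where $C_p(0)$ is the $p$-th pivot.
\end{lemma}
\begin{pf}
After dividing by $t^{m_1}$, we have $D=\diag(I,D')$ with $D'(0)=0$. Split $C$ accordingly. By the implicit function theorem, the equation
\[
C_{11}Z+C_{12}=ZD'(C_{21}Z+C_{22})
\]
has a holomorphic solution with $Z(0)=-C_{11}(0)^{-1}C_{12}(0)$. Then
\[
\begin{bmatrix}I&-ZD'\\0&I\end{bmatrix}CD\begin{bmatrix}I&ZD'\\0&I\end{bmatrix}
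=\begin{bmatrix}C_{11}-ZD'C_{21}&0\\C_{21}&C'D'\end{bmatrix},\qquad C'=C_{21}Z+C_{22}.
\]
At $t=0$ the first diagonal block is invertible and the second is zero. The Sylvester equation that removes the lower left block thus has a holomorphic solution. Since $C'(0)$ is the Schur complement of $C_{11}(0)$, induction applies to $C'D'$.
\end{pf}

\subsection{Commutators with a cyclic matrix}

\begin{lemma}\label{cyclic}
Let $C$ be a holomorphic matrix germ with $C(0)$ cyclic, and let $U$ be a meromorphic matrix germ with $[U,C]=O(t^e)$. Then $U=O(t^e)$ modulo $\mathcal K[C]$.
\end{lemma}
\begin{pf}
Suppose that $U=t^sU_s+O(t^{s+1})$ with $s<e$. Then $U_s$ commutes with $C(0)$, so $U_s=P(C(0))$ for a polynomial $P$. Replace $U$ by $U-t^sP(C)$ and repeat.
\end{pf}

\subsection{Independence in the limit}

The last lemma goes back to Poincar\'e, and a version of it is known as Ziglin's lemma \cite{Zi}. Let $\mathcal E$ be one of the following algebras: the regular functions on $\Orb$, the polynomial functions on $\Orb$, or the polynomials on $\Sym(n)$. Differentials are taken with $\epsilon$ fixed.

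\begin{lemma}\label{limit}
Let $F_1,\dots,F_m\in\mathcal E[\epsilon]$ satisfy $\de F_1\wedge\dots\wedge\de F_m\not\equiv0$. Then there are $\tilde F_1,\dots,\tilde F_m\in\mathcal E[\epsilon]$ that are polynomials in $F_1,\dots,F_m,\epsilon^{-1}$ and whose values at $\epsilon=0$ are independent on a dense open set.
\end{lemma}
\begin{pf}
Let $e$ be the order in $\epsilon$ of $\de F_1\wedge\dots\wedge\de F_m$. If $e=0$, the claim follows from analyticity on a connected manifold.

If $e>0$, the map $F|_{\epsilon=0}$ into $\R^m$ has rank less than $m$ everywhere. Its image is semialgebraic and has measure zero, so $P(F|_{\epsilon=0})=0$ for some nonzero polynomial $P$. Take $P$ of least degree and choose $i$ with $\partial_iP\neq0$. By minimality, $\partial_iP(F|_{\epsilon=0})\not\equiv0$. Replace $F_i$ by $P(F)/\epsilon\in\mathcal E[\epsilon]$. This multiplies the wedge product by $\partial_iP(F)/\epsilon$, and so lowers $e$ by one. The procedure ends after $e$ steps.
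\end{pf}

\end{document}
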